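# Linear strands and the local cohomology of arrangements

Claude

*Autonomous unpublished manuscript*

## 0. Introduction.

Let $R$ be a polynomial ring over a field, let $X=V(I)$ be a finite union of linear subvarieties, and let $P$ be the poset of nonempty intersections $X_p=V(I_p)$ of its components. Write $h(p)$ for the height of $I_p$. Àlvarez Montaner, García López and Zarzuela proved in [AGZ, Theorem 1.2] that the Mayer–Vietoris spectral sequence

$$E_2^{-i,j}=\bigoplus_{h(p)=j}\tilde H_{i-1}\big(K(>p);H^j_{I_p}(R)\big)\ \Longrightarrow\ H^{j-i}_I(R)\tag{1}$$

degenerates at $E_2$. This gives the successive quotients of a filtration of $H^r_I(R)$. In this paper we determine the modules $H^r_I(R)$ themselves, and we find what becomes of the degeneration when $R$ contains no field.

The modules are well understood when $I$ is monomial. Their structure was found in [Mu], [Ya] and [AGZ, §3], and their Lyubeznik numbers were expressed through linear strands of free resolutions in [AV]. Shibata and Yanagawa [SY] have recently extended the monomial theory to face rings of simplicial posets. For complex hyperplane arrangements, Khoroshkin and Varchenko [KV] construct $\mathcal D$-modules from quivers. For general arrangements the closest work is [ABZ], which extends the degeneration theorem to other functors and to other algebras over a field. It yields a filtration of $H^r_I(R)$ and a decomposition as a vector space.

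In section 1 we assemble the groups $\tilde H^{h(p)-r-1}(K(>p))$ into a finite complex $N^r$, whose differential comes from the inclusions $X_p\subset X_q$ of codimension one. In section 2 we build from $N^r$ an explicit injective resolution of $H^r_I(R)$, over any field and for any arrangement (theorem 2.1). The strata need not be linear: they may be regular subschemes of any regular affine scheme over the field. Formulas for all Bass numbers, Lyubeznik numbers and associated primes follow. In particular, the Lyubeznik numbers of a subspace arrangement depend only on the poset, the dimensions of the strata and the characteristic.

In section 3 we compute the extension classes of the filtration. We also show that, for linear arrangements in any characteristic, our construction is an anti-equivalence onto a full subcategory of $\mathcal D$-modules. These results are the counterparts of [AGZ, 3.4 and 4.3] for arbitrary subspaces.

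In section 4 we turn to mixed characteristic. We impose a divisibility condition, which holds for regular strata in an unramified regular ring. We then determine the exact page at which (1) degenerates, as well as the modules $H^r_I(R)$ and their Bass numbers (theorem 4.2). For linear arrangements over a Dedekind domain, (1) always degenerates at $E_3$.

Section 5 shows that these results are sharp. Degeneration at $E_2$ fails for a linear arrangement over $\mathbb Z$. Every later page occurs for some arrangement of regular subschemes of an affine space over $\mathbb Z$, and the divisibility condition cannot be dropped. Lyubeznik asked in [Ly2, §2] whether the Mayer–Vietoris spectral sequence of a family of ideals in a regular ring degenerates at $E_2$. These examples give a negative answer, and we add one over an arbitrary field.

The double complex we use is that of [AGZ], and the use of linear strands is suggested by [AV]. Our linear complexes satisfy the same kind of relations as MacPherson's cellular perverse sheaves (see [Vy]). The mixed characteristic examples start from Reisner's ideal, a familiar source of torsion in local cohomology (see [SW], [DSZ], and also [HS] for monomials involving a uniformizer).

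Throughout, $k$ is a field or $\mathbb Z$, and $R$ is a Noetherian Gorenstein ring which is a flat $k$-algebra. Every regular domain is of this kind. The order complex of a poset $P$ is $K(P)$, and $K(>p)$, $K(\ge p)$ are the order complexes of the evident subposets. The empty complex has reduced (co)homology in degree $-1$. The residue field at a prime $\mathfrak n$ is $\kappa(\mathfrak n)$, and $\mathcal D$ is the ring of $k$-linear differential operators on $R$.

## 1. Linear strands of the Roos complex.

**Definition:** An *arrangement* is a finite set $P$ of irreducible closed subsets $X_p=V(I_p)$ of $\operatorname{Spec}R$, called strata, with $I_p$ prime of height $h(p)$, such that:

a) each intersection $X_p\cap X_q$ is a union of strata;

b) $H^j_{I_p}(R)=0$ for $j\ne h(p)$.

Condition b) holds if $I_p$ is locally generated by $h(p)$ elements, for instance if $R$ and $R/I_p$ are regular. We order $P$ by inclusion, and write $p\prec q$ if $p<q$ and $h(p)=h(q)+1$. Let $I$ be an ideal defining $\bigcup X_p$. For a prime $\mathfrak n$ put $P_{\mathfrak n}=\{p\mid I_p\subseteq\mathfrak n\}$. By a), this set has a least element when $I\subseteq\mathfrak n$.

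Let $(\mathcal E^\bullet,d)$ be the minimal injective resolution of $R$. As $R$ is Gorenstein, it is the Cousin complex of $R$, and $\mathcal E^j=\bigoplus_{\operatorname{ht}\mathfrak n=j}E_R(R/\mathfrak n)$ (see [Sh]). Set

$$\Gamma_p=\Gamma_{I_p},\qquad L_p=H^{h(p)}_{I_p}(R),\qquad \mathcal E_p=E_R(R/I_p).$$

The complex $\Gamma_p\mathcal E^\bullet$ starts in degree $h(p)$ with $\mathcal E_p$. By b) it is, up to this shift, an injective resolution of $L_p$. Since $R$ is flat over $k$, its terms are also injective $k$-modules.

**Definition:** A *$P$-complex* is a bounded cochain complex $(A,\delta)$ of finitely generated $k$-modules, with a decomposition of graded modules $A=\bigoplus_{p\in P}A(p)$ such that $\delta A(q)\subseteq\bigoplus_{p\le q}A(p)$. Morphisms are chain maps which preserve the decomposition. We say that $A$ is *$r$-linear* if each $A(p)$ is concentrated in degree $h(p)-r$.

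Thus a linear $P$-complex $N$ consists of modules $N_p$ and maps $\partial_{pq}:N_q\to N_p$, for $p\prec q$, such that

$$\sum_{p\prec z\prec q}\partial_{pz}\partial_{zq}=0\quad\text{for all }p,q.\tag{2}$$

Let $A$ be any $P$-complex and let $\delta_{pq}:A(q)\to A(p)$ be the components of $\delta$. The equation $\delta^2=0$ shows that $(A(p),\delta_{pp})$ is a complex. It also shows that $\delta_{pq}$ anticommutes with these differentials if $p\prec q$, and that $\sum_{p\prec z\prec q}\delta_{pz}\delta_{zq}$ is null-homotopic. Hence the modules

$$N^r(A)_p=H^{h(p)-r}(A(p))$$

form an $r$-linear $P$-complex $N^r(A)$, the *$r$-th strand* of $A$.

Our main example is the complex $C$ of simplicial cochains of $K(P)$ with values in $k$. Here $C(p)$ consists of the cochains supported on chains with least element $p$. It is the cochain complex of the pair $(K(\ge p),K(>p))$. Writing $N^r=N^r(C)$, we get

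$$N^r_p=H^{h(p)-r}(K(\ge p),K(>p);k)\cong\tilde H^{h(p)-r-1}(K(>p);k).$$

The map $\partial_{pq}$ sends a cocycle $c$ to the cocycle whose value on $p<p_1<\dots<p_i$ is $c(p_1,\dots,p_i)$ if $p_1=q$, and zero otherwise.

For a $P$-complex $A$, put

$$T(A)=\bigoplus_p\operatorname{Hom}_k(A(p),\Gamma_p\mathcal E^\bullet)\subseteq\operatorname{Hom}_k(A,\mathcal E^\bullet).$$

A map $u:A^i\to\mathcal E^j$ has degree $j-i$, and its differential is $Du=u\circ\delta+(-1)^id\circ u$. Since $\Gamma_p\subseteq\Gamma_q$ for $p\le q$, the differential preserves $T(A)$. In this way $T$ is an exact contravariant functor to complexes of $R$-modules.

Let $A_{>j}=\bigoplus_{h(p)>j}A(p)$ and $A_{\le j}=A/A_{>j}$. The subcomplexes $F_jT(A)=T(A_{\le j})$ form a finite increasing filtration of $T(A)$.

The complex $T(C)$ is the total complex of the Roos double complex

$$T^{-i,j}=\bigoplus_{p_0<\dots<p_i}\Gamma_{p_0}\mathcal E^j$$

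of [AGZ]. The Mayer–Vietoris spectral sequence is by definition the one obtained by filtering according to $i$.

(1.1) **Lemma:**

i) *$H^r(T(C))=H^r_I(R)$.*

ii) *From $E_2$ on, the Mayer–Vietoris spectral sequence is the spectral sequence of the filtration $F$ from its first page on. Its $E_2$-term is given by (1).*

iii) *For $t\ge0$, it degenerates at $E_{t+2}$ if and only if, for all $r$ and $j$, the maps from $H^r(F_jT(C))$ to $H^r(F_{j+t}T(C))$ and to $H^r(T(C))$ have the same kernel.*

*Proof:* i) We argue as in [AGZ]. The $j$-th row is the direct sum, over the primes $\mathfrak n$ of height $j$, of the chain complexes of $K(P_{\mathfrak n})$ with coefficients in $E_R(R/\mathfrak n)$. Now $K(P_{\mathfrak n})$ is a cone if $I\subseteq\mathfrak n$ and is empty otherwise. So the augmentation $T(C)\to\Gamma_I\mathcal E^\bullet$ is a quasi-isomorphism.

ii) By décalage [De, 1.3.3–1.3.4], the sequence from $E_2$ on is that of the filtration by the subcomplexes $\bigoplus_p\operatorname{Hom}_k(C(p),\tau_{\le j}\Gamma_p\mathcal E^\bullet)$, from its first page on. The truncation $\tau_{\le j}\Gamma_p\mathcal E^\bullet$ is zero if $h(p)>j$. Otherwise its inclusion in $\Gamma_p\mathcal E^\bullet$ is a quasi-isomorphism. So these subcomplexes include quasi-isomorphically into the $F_jT(C)$. The cohomology of $F_j/F_{j-1}$ gives (1).

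iii) Write $T=T(C)$. The differentials after the $t$-th page of the sequence of $F$ vanish exactly when no further boundaries appear, that is, when $F_j\cap DT\subseteq DF_{j+t}+F_{j-1}$ for all $j$. By induction on $j$, this means that $F_j\cap DT\subseteq DF_{j+t}$ for all $j$, which is the stated condition. $\square$

The next result uses a third filtration of the same complex.

(1.2) **Proposition:**

i) *If $N$ is $r$-linear, then $T(N)$ is zero in degrees $<r$, and $H^m(T(N))=0$ for $m\neq r,r+1$. If $\operatorname{Ext}^1_k(N_p,L_p)=0$ for all $p$, then also $H^{r+1}(T(N))=0$.*

ii) *For every $P$-complex $A$ there are natural exact sequences*

$$0\to H^r\big(T(N^{r-1}(A))\big)\to H^r(T(A))\to H^r\big(T(N^r(A))\big)\to0.$$

*Proof:* i) We have

$$T(N)^{r+s}=\bigoplus_p\operatorname{Hom}_k(N_p,\Gamma_p\mathcal E^{h(p)+s}),$$

which is zero for $s<0$. The cohomology of $F_jT(N)/F_{j-1}T(N)$ in degree $r+s$ is $\bigoplus_{h(p)=j}\operatorname{Ext}^s_k(N_p,L_p)$. As $k$ has global dimension at most one, the assertions follow.

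ii) Give the summand $\operatorname{Hom}_k(A^i(p),\Gamma_p\mathcal E^j)$ the weight $s=j-h(p)\ge0$. Composition with $d$ raises the weight by one, and composition with $\delta_{pq}$ raises it by $h(p)-h(q)$. So the weight defines a decreasing filtration of $T(A)$, finite in each degree. Let ${}'E$ be its spectral sequence.

The differential of ${}'E_0$ is given by the $\delta_{pp}$. Since $\Gamma_p\mathcal E^j$ is injective over $k$,

$${}'E_1^{s,r}=\bigoplus_p\operatorname{Hom}_k\big(H^{h(p)-r}(A(p)),\Gamma_p\mathcal E^{h(p)+s}\big)=T(N^r(A))^{r+s}.$$

The next differential is induced by $d$ and by the $\delta_{pq}$ with $p\prec q$, so it is the differential of $T(N^r(A))$. By i), ${}'E_2^{s,r}=0$ unless $s=0$ or $s=1$. Therefore ${}'E_2={}'E_\infty$, which gives the exact sequences. $\square$

## 2. Injective resolutions and Bass numbers.

(2.1) **Theorem:** *Let $k$ be a field and let $P$ be any arrangement. Then:*

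i) *The complex $T(N^r)$ gives an injective resolution*

$$0\to H^r_I(R)\to\bigoplus_p\operatorname{Hom}_k(N^r_p,\mathcal E_p)\to\bigoplus_p\operatorname{Hom}_k(N^r_p,\Gamma_p\mathcal E^{h(p)+1})\to\cdots$$

*In particular, $H^r_I(R)$ is the module of families of $k$-linear maps $u_p:N^r_p\to\mathcal E_p$ satisfying*

$$(-1)^{h(q)-r}\,d\circ u_q+\sum_{p\prec q}u_p\circ\partial_{pq}=0\qquad\text{for all }q\in P.\tag{3}$$

ii) *The sequence (1) degenerates at $E_2$. The $j$-th step of the resulting filtration consists of the families with $u_p=0$ for $h(p)>j$.*

iii) *The resolution is a complex of $\mathcal D$-modules. If $R$ is regular of positive characteristic and $k$ is its prime field, it is a complex of $F$-modules.*

*Proof:* Over a field, (1.2.i) says that $T(N^r)$ has cohomology only in degree $r$. Its terms are injective $R$-modules. The left-hand term in (1.2.ii) vanishes, so (1.1.i) gives i).

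The same argument applied to $C_{\le j}$ identifies $H^r(F_jT(C))$ with the module of cocycles in $F_jT(N^r)^r$. This is a submodule of $H^r(T(N^r))$, so ii) follows from (1.1).

The Cousin complex is built from $R$ by localizations, direct sums and cokernels, so it is a complex of $\mathcal D$-modules. In the second case of iii) it is a complex of $F$-modules by [Ly1, 1.2.b'']. Both structures pass to the $\Gamma_p\mathcal E^\bullet$. All the maps used above are made of $d$, of inclusions, and of matrices over $k$, so they preserve these structures. $\square$

For a $P$-complex $A$ and a prime $\mathfrak n$, let $A\langle\mathfrak n\rangle$ be the quotient complex $A/\bigoplus_{p\notin P_{\mathfrak n}}A(p)$. In the next lemma $k$ may also be $\mathbb Z$.

(2.2) **Lemma:** *Suppose that $A$ is free over $k$ and that $T(A)$ has cohomology only in degree $r$. Then the Bass numbers of $M=H^r(T(A))$ are*

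$$\mu^s(\mathfrak n,M)=\dim_{\kappa(\mathfrak n)}H^{\operatorname{ht}\mathfrak n-r-s}\big(A\langle\mathfrak n\rangle\otimes_k\kappa(\mathfrak n)\big).$$

*Proof:* Put $\kappa=\kappa(\mathfrak n)$. Since $T(A)$ is a bounded below complex of injective modules, $\operatorname{Ext}^s_{R_{\mathfrak n}}(\kappa,M_{\mathfrak n})$ is the cohomology of $\operatorname{Hom}_{R_{\mathfrak n}}(\kappa,T(A)_{\mathfrak n})$ in degree $r+s$. The module $\operatorname{Hom}_{R_{\mathfrak n}}(\kappa,(\Gamma_p\mathcal E^j)_{\mathfrak n})$ is $\kappa$ if $p\in P_{\mathfrak n}$ and $j=\operatorname{ht}\mathfrak n$, and is zero otherwise. So this complex is $\operatorname{Hom}_k(A\langle\mathfrak n\rangle,\kappa)$, shifted by $\operatorname{ht}\mathfrak n$. $\square$

(2.3) **Corollary:** *Let $k$ be a field. For every prime $\mathfrak n$,*

$$\mu^s(\mathfrak n,H^r_I(R))=\dim_kH^{\operatorname{ht}\mathfrak n-r-s}(N^r\langle\mathfrak n\rangle).$$

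*The associated primes of $H^r_I(R)$ are the $I_p$ for which $\bigoplus_{q\succ p}N^r_q\to N^r_p$ is not surjective. If $R$ is regular and $\mathfrak n\supseteq I$ has height $n$, the Lyubeznik numbers are*

$$\lambda_{s,i}(R_{\mathfrak n}/IR_{\mathfrak n})=\dim_kH^{i-s}(N^{n-i}\langle\mathfrak n\rangle).$$

*Proof:* Apply (2.2) to $N^r$. For $s=0$, the only stratum that can contribute is one with $I_p=\mathfrak n$, and the cohomology is then the cokernel of the stated map. The last formula follows from the definition $\lambda_{s,i}=\mu^s(\mathfrak n,H^{n-i}_I(R))$. $\square$

## 3. Extension classes and $\mathcal D$-modules.

In this section $k$ is a field and $r$ is fixed. For an $r$-linear $P$-complex $N$ put $M(N)=H^r(T(N))$, so that $M(N^r)=H^r_I(R)$. By (1.2.i), the functor $M$ is exact. The submodules $F_j=M(N_{\le j})$ therefore fit into exact sequences

$$0\to F_{j-1}\to F_j\to\bigoplus_{h(p)=j}\operatorname{Hom}_k(N_p,L_p)\to0.\tag{4}$$

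As in [AGZ, §3], we detect these extensions by connecting homomorphisms. For $h(p)=j$ set

$$U_p=\operatorname{Coker}\Big(\bigoplus_{z>p,\ h(z)=j-2}N_z\xrightarrow{\ \partial\ }\bigoplus_{q\succ p}N_q\Big).$$

This space depends only on $N_{\le j-1}$. Relation (2) at $p$ says precisely that the $\partial_{pq}$ define a map $\partial_p:U_p\to N_p$.

(3.1) **Proposition:**

i) *If $h(p)=j$, then $\Gamma_pF_{j-1}=0$ and $H^1_{I_p}(F_{j-1})=\operatorname{Hom}_k(U_p,L_p)$. The connecting homomorphism obtained by applying $\Gamma_p$ to (4) is*

$$\operatorname{Hom}_k(N_p,L_p)\to\operatorname{Hom}_k(U_p,L_p),\qquad u\mapsto u\circ\partial_p.$$

ii) *An extension of $R$-modules, or of $\mathcal D$-modules, with the same end terms as (4) is determined up to equivalence by its connecting homomorphisms for the $\Gamma_p$ with $h(p)=j$. In particular, (4) splits if and only if $\partial_p=0$ for all these $p$.*

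*Proof:* i) Apply $\Gamma_p$ to the injective resolution $T(N_{\le j-1})$ of $F_{j-1}$. The only prime of height at most $j$ containing $I_p$ is $I_p$ itself. So we obtain zero in degree $r$, and $\bigoplus_{q\succ p}\operatorname{Hom}_k(N_q,\mathcal E_p)$ in degree $r+1$.

An element $(w_q)$ of the latter module is a cocycle if and only if $dw_q=0$ for all $q$, and $\sum_qw_q\partial_{qz}=0$ for all $z$ of height $j-2$. These conditions say that it is a map $U_p\to L_p$.

The functor $\Gamma_p$ picks out the summand $\operatorname{Hom}_k(N_p,L_p)$ of the right-hand term of (4), because $L_{p'}\subseteq\mathcal E_{p'}$ for each $p'$. An element $u$ of this summand, regarded in $\Gamma_pT(N_{\le j})^r$, has $Du=(u\partial_{pq})_q$. This proves i).

ii) The connecting homomorphisms are additive in the extension class. Suppose they all vanish, and let $M'$ be the middle term. Then $\Gamma_pM'\to\operatorname{Hom}_k(N_p,L_p)$ is bijective for every $p$ of height $j$, since $\Gamma_pF_{j-1}=0$. The inverses split the extension. $\square$

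(3.2) **Theorem:** *Let $P$ be an arrangement of linear subvarieties of $\mathbb A^n_k$, with $k$ any field. Consider the $\mathcal D$-modules which have a filtration $0=F_{-1}\subseteq F_0\subseteq\dots\subseteq F_n$, ending with the whole module, such that $F_j/F_{j-1}$ is a finite direct sum of modules $L_p$ with $h(p)=j$. Then $M$ is an anti-equivalence from $r$-linear $P$-complexes to the full subcategory formed by these modules.*

*Proof:* Choose coordinates with $I_p=(x_1,\dots,x_h)$. The elements of $L_p$ killed by $I_p$ and by all positive divided powers of $\partial/\partial x_i$, $i>h$, form the line spanned by $1/(x_1\cdots x_h)$. This line generates $L_p$ and lies in every nonzero $\mathcal D$-submodule. So $L_p$ is simple and $\operatorname{End}_{\mathcal D}(L_p)=k$. The $L_p$ have distinct supports, so they are pairwise non-isomorphic.

Let $f:M(N)\to M(N')$ be $\mathcal D$-linear. Comparison of composition factors shows that $f$ preserves the filtrations. On the graded quotients it is given by unique linear maps $\varphi_p:N'_p\to N_p$. In particular, $M$ is faithful.

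Assume inductively that $\varphi_{\le j-1}$ is a morphism and that $f=M(\varphi_{\le j-1})$ on $F_{j-1}$. By (3.1.i) and the naturality of connecting homomorphisms, $\varphi_p\partial'_{pq}=\partial_{pq}\varphi_q$ for $h(p)=j$. Thus $\varphi_{\le j}$ is a morphism. On $F_j$, the difference $f-M(\varphi_{\le j})$ factors through a map $F_j/F_{j-1}\to F'_{j-1}$. These two modules have no common composition factor, so the difference is zero. Hence $M$ is full.

Finally, take a module with a filtration as in the statement. Assume inductively that $F_{j-1}=M(N)$ with $N=N_{\le j-1}$, and write

$$F_j/F_{j-1}=\bigoplus_{h(p)=j}\operatorname{Hom}_k(V_p,L_p).$$

The connecting homomorphisms $\operatorname{Hom}_k(V_p,L_p)\to\operatorname{Hom}_k(U_p,L_p)$ are $\mathcal D$-linear, so they come from linear maps $U_p\to V_p$. Adjoining the $V_p$ and these maps to $N$ gives a linear $P$-complex $\tilde N$. By (3.1), $M(\tilde N)\cong F_j$. $\square$

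## 4. Degeneration in mixed characteristic.

In this section $k=\mathbb Z$, and $\ell$ denotes a prime number.

**Definition:** The arrangement is *divisible* if $\ell L_p=L_p$ whenever $\ell\in I_p$.

The condition is empty if all strata are flat over $\mathbb Z$. It also holds if $R$, the rings $R/I_p$ and the rings $(R/\ell R)_{\rm red}$ are all regular. To see this, let $\ell\in I_p$ and localize at a prime containing $I_p$. Then $\ell$ is a unit times a power of a regular parameter $\pi$, and $\pi$ belongs to a system of $h(p)$ generators of $I_p$. The Čech complex on these generators shows that $\pi L_p=L_p$.

Let $N$ be a linear $P$-complex. Call $n\in N_q$ *horizontal* if it is killed by an integer which is not in $I_q$. For $t\geq 0$, let $G_t(N)_p\subseteq N_p$ be the subgroup generated by the elements

$$\partial_{p_0p_1}\cdots\partial_{p_{m-1}p_m}(n),\qquad p=p_0\prec\dots\prec p_m,\quad 0\le m\le t,\quad n\in N_{p_m}\text{ horizontal}.$$

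The union $G(N)=\bigcup_tG_t(N)$ is the smallest sub-$P$-complex containing all horizontal elements. Its components are finite groups. The torsion of $N_p/G(N)_p$ is therefore a quotient of the torsion of $N_p$ by a subgroup containing its horizontal part. Hence $N/G(N)$ has no nonzero horizontal elements.

(4.1) **Lemma:** *Let the arrangement be divisible and let $N$ be $r$-linear.*

i) *Suppose that $N$ has no nonzero horizontal elements. Then $H^{r+1}(T(N))=0$, and whenever $N_p\ne0$ there is a cocycle $u\in T(N)^r$ with $u_p\ne0$.*

ii) *Every cocycle of $T(N)^r$ vanishes on $G(N)$. In particular $H^r(T(G(N)))=0$.*

iii) *Restriction gives isomorphisms $H^{r+1}(F_jT(N))\cong H^{r+1}(F_jT(G(N)))$ for all $j$.*

*Proof:* i) Each $N_p$ is a sum of groups $\mathbb Z$ and $\mathbb Z/\ell^a$ with $\ell\in I_p$. By divisibility $\operatorname{Ext}^1_{\mathbb Z}(N_p,L_p)=0$, so (1.2.i) applies to $N$ and to every $N_{\le j}$. As $L_p$ is a nonzero $I_p$-torsion module, there is a nonzero map $N_p\to L_p$ if $N_p\neq0$. It lifts to a cocycle because $H^{r+1}(F_{h(p)-1}T(N))=0$.

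ii) Integers outside $I_q$ act bijectively on $\mathcal E_q$, so $u_q$ kills the horizontal elements of $N_q$. In the cocycle equation (3), the terms $u_p\partial_{pq}$ take values in distinct summands $\mathcal E_p$ of $\mathcal E^{h(q)+1}$. Therefore $u_q(n)=0$ implies $u_p(\partial_{pq}n)=0$ for all $p\prec q$. This proves the first claim. The second follows from $G(G(N))=G(N)$.

iii) The restriction map of complexes is surjective with kernel $T((N/G(N))_{\le j})$. By i), this kernel has no cohomology in degrees greater than $r$. $\square$

Put $G^r=G(N^r)$. Define $W^r\subseteq C$ as follows. In degree $i$, the component $W^r(p)$ is:

- $C^i(p)$, if $i<h(p)-r$;
- the group of cocycles of $C(p)$ with class in $G^r_p$, if $i=h(p)-r$;
- zero, if $i>h(p)-r$.

This is a sub-$P$-complex. Indeed, it is stable under the $\delta_{pp}$. For $p<q$, the map $\delta_{pq}$ sends $W^r(q)$ to degrees at most $h(p)-r$. That degree is reached only from the top term of $W^r(q)$ and only if $p\prec q$, and then $\partial_{pq}G^r_q\subseteq G^r_p$.

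Let $Q^r$ be the mapping cone of the inclusion $W^r\subseteq W^{r-1}$. It is a $P$-complex of free abelian groups. It depends only on $P$, on the heights $h(p)$ and on the ideals $I_p\cap\mathbb Z$.

(4.2) **Theorem:** *Let $P$ be a divisible arrangement. Then:*

i) *For $t\ge0$, the Mayer–Vietoris spectral sequence degenerates at $E_{t+2}$ if and only if $G_t(N^r)=G^r$ for all $r$. In particular, it degenerates at $E_2$ if and only if, for all $r$, the map $\partial_{pq}$ kills the $\ell$-power torsion of $N^r_q$ whenever $p\prec q$ and $\ell\in I_p\setminus I_q$.*

ii) *$T(Q^r)$ is a complex of injective $R$-modules whose only cohomology is $H^r_I(R)$, in degree $r$. For every prime $\mathfrak n$,*

$$\mu^s(\mathfrak n,H^r_I(R))=\dim_{\kappa(\mathfrak n)}H^{\operatorname{ht}\mathfrak n-r-s}\big(Q^r\langle\mathfrak n\rangle\otimes_{\mathbb Z}\kappa(\mathfrak n)\big).$$

*Proof of i):* Let $j\le j'$, and apply (1.2.ii) in degree $r+1$ to $C_{\le j}$ and $C_{\le j'}$. The map between the right-hand terms is injective, because $T(N^{r+1})$ starts in degree $r+1$. By (4.1.iii), the kernel of $H^{r+1}(F_jT(C))\to H^{r+1}(F_{j'}T(C))$ is therefore identified with the kernel of

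$$H^{r+1}(F_jT(G^r))\to H^{r+1}(F_{j'}T(G^r)).$$

By (4.1.ii), $D$ is injective on $T(G^r)^r$. So the criterion (1.1.iii) becomes: for all $r$ and all integers $j$,

$$u\in T(G^r)^r,\ \ Du\in F_j\quad\Longrightarrow\quad u\in F_{j+t}.\tag{5}$$

Now $T(G^r)/F_j=T(G^r_{>j})$. Thus (5) says that every cocycle of $T(G^r_{>j})^r$ vanishes at every $p$ with $h(p)>j+t$.

By (4.1.ii), these cocycles are those of $T(N')^r$, where $N'=G^r_{>j}/G(G^r_{>j})$. By (4.1.i), they all vanish at $p$ if and only if $N'_p=0$. From the definitions, for $h(p)>j$,

$$G(G^r_{>j})_p=G_{h(p)-j-1}(N^r)_p.$$

Hence (5) holds for all $j$ if and only if $G_m(N^r)=G^r$ for all $m\ge t$. This is the first assertion. For $t=0$ the condition says that $\partial$ sends horizontal elements to horizontal elements, which gives the second.

*Proof of ii):* The strand $N^m(W^r)$ is $N^m$ for $m>r$, is $G^r$ for $m=r$, and is zero for $m<r$. By (1.2.ii) and (4.1.ii), $H^m(T(W^r))=0$ for $m\le r$. By (1.2.ii), (4.1.iii) and the five lemma, $T(C)\to T(W^r)$ induces an isomorphism on $H^m$ for $m>r$.

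It follows that the kernel $T(W^{r-1}/W^r)$ of the surjection $T(W^{r-1})\to T(W^r)$ has $H^r_I(R)$ as its only cohomology, in degree $r$. The natural map $Q^r\to W^{r-1}/W^r$ is an isomorphism on all strands, so by (1.2.ii) the same holds for $T(Q^r)$. Since $Q^r$ is free, the terms of $T(Q^r)$ are injective and (2.2) applies. $\square$

The page in (4.2.i) has a geometric bound. Let $e$ be the largest cardinality of the sets

$$\{z\in P\mid p\le z\prec q,\ \ell\in I_z\},\qquad p,q\in P,\quad \ell\notin I_q.$$

The strata in such a set are irreducible components of $X_q\cap V(\ell)$ with a common point.

Let $\mathcal O$ be a Dedekind domain of characteristic zero. By a *linear subvariety* of $\mathbb A^n_{\mathcal O}$ we mean a linear subvariety of a closed fibre, or the closure of a linear subvariety of the generic fibre. The intersection of two of them has linear or empty fibres, so its irreducible components are again linear. Adding such components repeatedly turns any finite family of linear subvarieties into one satisfying a).

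(4.3) **Corollary:** *Let $P$ be divisible. The Mayer–Vietoris spectral sequence degenerates at $E_{e+2}$ in each of the following cases:*

i) *$e\le1$.*

ii) *The strata are regular, and the intersection of any two of them is a disjoint union of strata.*

*In particular, it degenerates at $E_2$ if all strata are flat over $\mathbb Z$, and at $E_3$ for every arrangement of linear subvarieties of $\mathbb A^n_{\mathcal O}$.*

*Proof:* Suppose that $G_t(N^r)_p\ne G_{t-1}(N^r)_p$ for some $t\ge1$. By (4.2.i) it suffices to show that $t\le e$.

There are $q\in P$, a prime $\ell\notin I_q$ and an $\ell$-power torsion element $n\in N^r_q$ for which the following set $\Sigma$ is nonempty. It consists of the chains $p=p_0\prec\dots\prec p_t=q$ along which the image of $n$ is not in $G_{t-1}(N^r)_p$.

For a chain in $\Sigma$ we have $\ell\in I_{p_i}$ for all $i<t$, since otherwise the image of $n$ in $N^r_{p_i}$ would be horizontal. So the set $Z$ of strata which occur as $p_{t-1}$ has at most $e$ elements. Moreover, by (2), for every chain in $\Sigma$ and every $0<i<t$ there is another chain in $\Sigma$ which differs from it only in position $i$. Thus $|Z|\ge\min(t,2)$, which settles case i).

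In case ii), localize at $I_p$. The intersection of any two strata is then irreducible. Let $i\le t-2$, and take two chains in $\Sigma$ which differ only in position $i+1$. Comparing heights gives $X_{p_i}=X_{p_{i+1}}\cap X_{p'_{i+1}}$. By descending induction on $i$, the stratum $X_p$ is an intersection of members of $Z$. These members define height one primes of the regular local ring $(R/I_q)_{I_p}$, and such primes are principal. This ring has dimension at least $t$, so Krull's theorem gives $t\le|Z|\le e$.

If all strata are flat over $\mathbb Z$, then $e=0$. Finally, consider the closure of a linear subvariety of the generic fibre of $\mathbb A^n_{\mathcal O}$. The polynomials of degree at most one vanishing on it form a direct summand of $\mathcal O^{n+1}$. Locally over $\mathcal O$ it is therefore the affine part of a projective subspace $\mathbb P^m\subseteq\mathbb P^n$. So it is smooth over $\mathcal O$, with linear or empty fibres. Hence linear arrangements have regular strata, are divisible, and satisfy $e\le1$. $\square$

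## 5. Nonzero higher differentials.

Let $\Delta$ be the triangulation of the real projective plane on the vertex set $[6]=\{1,\dots,6\}$, with the empty face included. Let $\mathfrak a$ be its Stanley–Reisner ideal in the variables $x_1,\dots,x_6$. Fix $m\ge1$ and put $y=y_1\cdots y_m$. We treat two cases together:

- (A) $B=\mathbb Z$, $\ v=1$, $\ w=2$, $\ \mathfrak c=(w-y)$, $\ c=1$;
- (B) $B=\mathbb Z[v,w]/(vw-2)$, $\ \mathfrak c=(v,w-y)$, $\ c=2$.

In both cases $R=B[x_1,\dots,x_6,y_1,\dots,y_m]$ is regular, $vw=2$, and $\mathfrak c$ is generated by a regular sequence of length $c$. Put $I=\mathfrak c+y\,\mathfrak a$.

The strata are indexed by the pairs $p=(\sigma,J)\neq([6],\emptyset)$, with $\sigma\in\Delta\cup\{[6]\}$ and $J\subseteq[m]$:

$$I_p=\mathfrak c+(x_i\mid i\notin\sigma)+(y_j\mid j\in J),\qquad h(p)=c+6-|\sigma|+|J|.$$

This family of ideals is closed under sums. Each $R/I_p$ is a polynomial ring over $\mathbb F_2$ or over $\mathbb Z[y_1,\dots,y_m]/(2-y)$, so it is a regular domain.

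(5.1) **Proposition:** *In both cases the differential $d_{m+1}$ of (1) is nonzero.*

*Proof:* The order complex of the proper part of a product of two nontrivial bounded posets is the suspension of the join of the order complexes of their proper parts [Wa]. Hence $K(>p)$ is the $|J|$-fold suspension of the link of $\sigma$ if $\sigma\in\Delta$. It is a sphere of dimension $|J|-2$ if $\sigma=[6]$.

The stratum $p$ contributes $\tilde H_{h(p)-r-1}(K(>p);L_p)$ to $E_2$ in total degree $r$. The contributions are thus as follows:

- If $\sigma=[6]$, it lies in degree $c+1$.
- If $\emptyset\ne\sigma\in\Delta$, the link is a sphere of dimension $2-|\sigma|$, and it lies in degree $c+3$.
- If $\sigma=\emptyset$, it is $(0:_{L_p}2)$ in degree $c+3$ and $L_p/2L_p$ in degree $c+4$.

If $J\ne\emptyset$, then $I_p$ has a system of $h(p)$ generators containing $2$ in case (A), and containing $v$ and $w$ in case (B). Hence $L_p/2L_p=0$. So in total degree $c+4$ the page $E_2$ is concentrated in the row $j=c+6$.

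The top row $j=c+6+m$ comes from the single stratum $o=(\emptyset,[m])$. In total degree $c+3$ it is $\Lambda=(0:_{L_o}2)$. No differential reaches $\Lambda$, and only $d_{m+1}$ can be nonzero on it. If $d_{m+1}=0$, then $\Lambda$ is a quotient of

$$H^{c+3}_I(R)=H^3_{y\mathfrak a}(H^c_{\mathfrak c}(R)).$$

The Čech complex on the generators of $y\mathfrak a$ consists of $R_y$-modules in positive degrees, so $y$ acts bijectively on this module. Since $w-y\in I$ acts locally nilpotently, $w$ acts bijectively too. It would follow that $w\Lambda=\Lambda$, and hence that $v\Lambda=2\Lambda=0$.

In case (A) this is false, since $v=1$ and $\Lambda\ne0$. In case (B), the Čech class of $1/(v^2w\,x_1\cdots x_6\,y)$ lies in $\Lambda$ and is not killed by $v$. $\square$

(5.2) *Remarks:* i) In case (A) the hypotheses of (4.3.ii) hold and $e=m$. So the bound $E_{e+2}$ is optimal for every $e\geq1$. For $m=1$ we obtain an arrangement of linear subvarieties of $\mathbb A^7_{\mathbb Z}$ with $d_2\ne0$.

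ii) In case (B) every $I_p$ contains $2$ and the $N^r$ have no odd torsion. Thus $e=0$ and $G^r=0$ for all $r$, while $m$ is arbitrary. Hence (4.2.i) and (4.3) fail without divisibility. The exact sequences (1.2.ii) remain valid in that generality.

iii) Lyubeznik's question [Ly2, §2] concerns the spectral sequence

$$E_1^{-i,j}=\bigoplus_{a_0<\dots<a_i}H^j_{I_{a_0}+\dots+I_{a_i}}(R)\Longrightarrow H^{j-i}_{\bigcap I_a}(R).$$

In the examples above, take for the $I_a$ the minimal primes of $I$. Then this sequence agrees with (1) from $E_2$ on. Indeed, the two double complexes come from two projective resolutions of the constant diagram $\mathbb Z$ on $P^{\rm op}$, and these resolutions are homotopy equivalent. So the answer is negative even if $R$ and all its quotients by sums of the $I_a$ are regular.

iv) The answer is also negative over any field $k$, even if all $R/I_a$ are regular, once singular intersections are allowed. Let $m\ge2$ and $R=k[a,b,w,y_1,\dots,y_m]$. Take the $m+2$ ideals

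$$\mathfrak b=(a,w),\qquad\mathfrak b'=(b,w-y),\qquad(y_1),\dots,(y_m),$$

and let $I$ be their intersection. As in the proof of (5.1), $y$ acts bijectively on $H^3_I(R)$. Since $\mathfrak b$ and $\mathfrak b'$ are comaximal in $R_y$,

$$H^3_I(R)=H^3_{\mathfrak b}(R_y)\oplus H^3_{\mathfrak b'}(R_y)=0.$$

Every sum of these ideals other than $\mathfrak b+\mathfrak b'=(a,b,w,y)$ is generated by part of a coordinate system, so it contributes one simple $\mathcal D$-module to $E_1$. Among these, only the sum of all the ideals contributes the simple module $L$ supported at the origin, and it does so in position $(-m-1,m+3)$.

The remaining contribution is $H^4_{\mathfrak b+\mathfrak b'}(R)$, in position $(-1,4)$. It has finite length and has $L$ as a quotient. Since $H^3_I(R)=0$, this composition factor must cancel against the other copy of $L$. Therefore $d_m\ne0$.

## References

[ABZ] J. Àlvarez Montaner, A. F. Boix, S. Zarzuela, *On some local cohomology spectral sequences*, arXiv:1802.02025.

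[AGZ] J. Àlvarez Montaner, R. García López, S. Zarzuela Armengou, *Local cohomology, arrangements of subspaces and monomial ideals*, Adv. Math. 174 (2003), 35–56. Numbering as in arXiv:math/0011181.

[AV] J. Àlvarez Montaner, A. Vahidi, *Lyubeznik numbers of monomial ideals*, arXiv:1107.5230.

[De] P. Deligne, *Théorie de Hodge II*, Publ. Math. IHÉS 40 (1971).

[DSZ] R. Datta, N. Switala, W. Zhang, *Annihilators of $\mathcal D$-modules in mixed characteristic*, Math. Res. Lett. 30 (2023).

[HS] M. Hochster, O. Strahan, *Stanley–Reisner theory in mixed characteristic*, arXiv:2609.38947.

[KV] S. Khoroshkin, A. Varchenko, *Quiver D-modules and homology of local systems over an arrangement of hyperplanes*, arXiv:math/0510451.

[Ly1] G. Lyubeznik, *F-modules: applications to local cohomology and D-modules in characteristic $p>0$*, J. Reine Angew. Math. 491 (1997).

[Ly2] G. Lyubeznik, *On some local cohomology modules*, arXiv:math/0609508.

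[Mu] M. Mustață, *Local cohomology at monomial ideals*, J. Symbolic Comput. 29 (2000).

[Sh] R. Y. Sharp, *The Cousin complex for a module over a commutative Noetherian ring*, Math. Z. 112 (1969).

[SW] A. K. Singh, U. Walther, *Bockstein homomorphisms in local cohomology*, arXiv:0901.0688.

[SY] K. Shibata, K. Yanagawa, *Lyubeznik numbers of the face rings of simplicial posets*, arXiv:2610.38478.

[Vy] M. Vybornov, *Sheaves on triangulated spaces and Koszul duality*, arXiv:math/9910150.

[Wa] J. W. Walker, *Canonical homeomorphisms of posets*, European J. Combin. 9 (1988).

[Ya] K. Yanagawa, *Bass numbers of local cohomology modules with supports in monomial ideals*, Math. Proc. Cambridge Philos. Soc. 131 (2001).
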